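\documentclass[12pt]{amsart}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Stable mixing and counting subwords]
{Stable mixing for cat maps by counting subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A matrix $h\in SL(2,\Z)$ with $|\tr h|>2$ is called hyperbolic, or a
cat map, and defines a mixing transformation of the torus
$\TT=\R^2/\Z^2$. Polterovich and Rudnick \cite{PR1,PR2} asked whether
mixing survives when the motion is interrupted every $t$ steps by a
``kick'' $\phi_i\in SL(2,\Z)$, so that the powers of $h$ are replaced
by
\begin{equation}\label{kicked}
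f^{(n)}=\phi_nh^t\cdots\phi_2h^t\phi_1h^t .
\end{equation}
For $F_1,F_2\in L^2(\TT)$ and $f\in SL(2,\Z)$ write
$$
C(F_1,F_2;f)=\int_\TT (F_1\circ f)\,F_2-\int_\TT F_1\int_\TT F_2 .
$$
The system \eqref{kicked} is called {\em mixing} if
$C(F_1,F_2;f^{(n)})$ tends to zero for every such pair $F_1,F_2$.

\begin{defin}
We call $h$ stably mixing if, whenever the traces of the kicks
$\phi_1,\phi_2,\dots$ are bounded, the system \eqref{kicked} is mixing
for all sufficiently large $t$.
\end{defin}

There is one obstruction, found in \cite{PR1}. If $g^{-1}hg=h^{-1}$
for some $g\in SL(2,\Z)$, then the kicks $g,g^{-1},g,g^{-1},\dots$
give $f^{(2n)}=1$ for all $n$ and $t$, and $h$ is not stably mixing.
The main theorem of \cite{PR2} says that there is no other.

\begin{thm}[Polterovich--Rudnick]\label{thm: mixing}
For hyperbolic $h\in SL(2,\Z)$, stable mixing holds exactly when $h$
and $h^{-1}$ are not conjugate in $SL(2,\Z)$.
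\end{thm}

In this note we give a short elementary proof, contained in \S 2 and
\S 3.1. The rest of the note recovers the exponential decay of
correlations (\S 3.2) and locates, up to a bounded power of the
eigenvalue of $h$, the size of the kicks at which mixing can first
fail (\S 4).

Let $\rho(g)$ denote the spectral radius of $g\in SL(2,\Z)$. It is
unchanged by conjugation, inversion and change of sign. If
$|\tr g|\le 2$ then $\rho(g)=1$, and otherwise
$\rho(g)+\rho(g)^{-1}=|\tr g|$. {\em From now on $h$ is hyperbolic and
not conjugate to its inverse, and $\lambda=\rho(h)$.} The spectral
radius is far from submultiplicative in general, but it is nearly so
on factorizations of the powers of $h$. Everything will follow from
this fact:

\begin{prop}\label{prop: factor}
If $h^m=g_1\cdots g_n$ with $m,n\ge1$ and $g_i\in SL(2,\Z)$, then
$$
\lambda^{m-9n}\le\rho(g_1)\cdots\rho(g_n).
$$
\end{prop}

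As in \cite{PR2}, we use a {\em quasi-morphism}, that is, a function
on the group which is additive up to a bounded error. In \cite{PR2} it
is obtained by integrating an invariant one-form on the hyperbolic
plane and homogenizing, and a separation theorem for Fuchsian groups
is proved in order to make it vanish on the parabolic elements. The
finiteness of the number of hyperbolic conjugacy classes of given
trace is then used to control the kicks, and a bound for the length of
the Euclidean algorithm to control the Fourier modes. We need none of
these steps. Our quasi-morphism counts disjoint copies of the word
that spells $h$, and the one observation to be made is that {\em a
product of the matrices
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ which
contains $k$ disjoint copies of this word has spectral radius at least
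$\lambda^k$}. This handles the kicks and the parabolic elements
together.

Counting quasi-morphisms go back to Rhemtulla \cite{Rh} and Brooks
\cite{Br}, and the variant with disjoint copies to Epstein and
Fujiwara \cite{EF}; see \cite[\S 2.3]{Ca} for free groups and
\cite{CFL} for groups acting on trees. Parts (a) and (b) of
Lemma~\ref{lem: count} below are standard arguments of that theory,
which we give in full. Calegari and Fujiwara \cite{CF} used counting
quasi-morphisms to prove a separation theorem for hyperbolic groups,
and Simon \cite{Si} studied quasi-morphisms of the modular group by
means of words in the two matrices above. From \cite{PR1,PR2} we keep
the device of moving the kicks past the powers of $h$, and the passage
to Fourier modes and their parabolic stabilizers. No result of these
papers is assumed.

\section{The factorization inequality}

\subsection{Background on reduced words}
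In $\Gamma=SL(2,\Z)/\{\pm1\}$ the elements
$a=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$b=\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$
have orders $2$ and $3$, and
$$
ab=R:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
ab^{-1}=L:=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
$$
A word in the letters $a,b,b^{-1}$ is {\em reduced} if $a$ and
$b^{\pm1}$ alternate in it. We use the classical fact that
$\Gamma=\Z/2*\Z/3$: each element of $\Gamma$ is spelled by exactly one
reduced word \cite[I.4.2]{Se}. We identify the element with this word.

Call a word {\em positive} if it is a string, possibly empty, of
blocks $ab$ and $ab^{-1}$. We view it also as the corresponding
product of the matrices $R$ and $L$. {\em Every element of $\Gamma$ is
conjugate to a letter or to a positive word.} Indeed, a reduced word
of odd length at least $3$ gets shorter when its first letter is moved
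to the end, and one of even length is positive after a cyclic shift.

\subsection{A counting quasi-morphism}
Since $h$ has infinite order, it is conjugate in $\Gamma$ to a
nonempty positive word $w$. The elements $w$ and $w^{-1}$ are not
conjugate in $\Gamma$: the matrix $h$ is not conjugate to $h^{-1}$ by
assumption, nor to $-h^{-1}$, whose trace is different.

For $g\in\Gamma$ let $N(g)$ be the largest number of disjoint copies
of $w$ that occur as strings of consecutive letters in $g$, and put
$$
r(g)=N(g)-N(g^{-1}).
$$
Note that $r(g^{-1})=-r(g)$.

\begin{lem}\label{lem: count}
For all $g,g'\in\Gamma$ and $m\ge1$:
\begin{itemize}
\item[(a)] $|r(gg')-r(g)-r(g')|\le3$;
\item[(b)] $r(w^m)=m$;
\item[(c)] $r(g)\le\log_\lambda\rho(g)+6$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $xsy$ be reduced as written, where $s$ is a single letter or
empty. In a family of disjoint copies of $w$ in $xsy$, all but at most
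one lie inside $x$ or inside $y$. Hence $N(xsy)-N(x)-N(y)$ is $0$ or
$1$. The same holds for the inverse word, and therefore
\begin{equation}\label{cut}
|r(xsy)-r(x)-r(y)|\le1 .
\end{equation}
Now cancel as many letters as possible between the end of $g$ and the
beginning of $g'$. What remains is either reduced, or becomes reduced
on merging two equal letters $s=b^{\pm1}$ into $s^2=s^{-1}$. Thus
$$
g=xsy,\qquad g'=y^{-1}sz,\qquad gg'=xs^{-1}z,
$$
where $s$ is $b^{\pm1}$ or empty and all three words are reduced as
written. Apply \eqref{cut} to each of them and use $r(y^{-1})=-r(y)$.

(b) The words $w^m$ and $(w^{-1})^m$ are reduced as written, and
clearly $N(w^m)=m$. A string in $(w^{-1})^m$ of the same length as $w$
is a cyclic shift of $w^{-1}$. It is therefore conjugate to $w^{-1}$
and cannot be $w$. So $N(w^{-m})=0$.

(c) Write $g=xux^{-1}$ in $\Gamma$, with $u$ a letter or a positive
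word, and put $k=N(u)$. Using (a) twice,
$$
r(g)\le r(x)+r(u)+r(x^{-1})+6\le k+6 .
$$
It remains to show that $\rho(u)\ge\lambda^k$. This is trivial if
$k=0$. Otherwise $u$ is positive, and each of the $k$ disjoint copies
of $w$ in it consists of whole blocks, because $w$ starts with $a$ and
ends with $b^{\pm1}$. Delete all the other blocks. Since $R$ and $L$
are entrywise at least the identity matrix, this does not increase any
entry of the product. Hence
$$
\tr u\ge\tr w^k=\lambda^k+\lambda^{-k},
$$
that is, $\rho(u)\ge\lambda^k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: factor}}
After conjugating $h$ and all the $g_i$ by the same matrix, we have
$w^m=g_1\cdots g_n$ in $\Gamma$. Parts (b), (a) and (c) of the lemma
give in turn
$$
m=r(w^m)\le\sum_{i=1}^n r(g_i)+3n
\le\sum_{i=1}^n\log_\lambda\rho(g_i)+9n . \qed
$$

\section{Mixing and decay of correlations}

\subsection{Proof of Theorem~\ref{thm: mixing}}
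The necessity of the condition was shown in the introduction. For
sufficiency, let the kicks have bounded traces, so that
$K=\sup_i\rho(\phi_i)$ is finite. We show that \eqref{kicked} is
mixing as soon as
\begin{equation}\label{threshold}
t>9+\log_\lambda K,\qquad\text{that is,}\qquad
\beta:=\lambda^{t-9}/K>1 .
\end{equation}

We have $f^{(n)}=\psi_n\cdots\psi_1h^{nt}$, where
$\psi_i=h^{(n-i)t}\phi_ih^{-(n-i)t}$ is conjugate to $\phi_i$. So a
factorization $f^{(n)}=pg$ in $SL(2,\Z)$ yields the factorization
$h^{nt}=\psi_1^{-1}\cdots\psi_n^{-1}pg$, with $n+2$ factors. By
Proposition~\ref{prop: factor},
\begin{equation}\label{growth}
f^{(n)}=pg,\quad\rho(p)=1\qquad\Longrightarrow\qquad
\rho(g)\ge\lambda^{-18}\beta^n .
\end{equation}

For a row vector $v\in\Z^2$ let $e_v(x)=e^{2\pi ivx}$, so that
$e_v\circ f=e_{vf}$. The form $C$ is bilinear and satisfies
$|C(F_1,F_2;f)|\le\norm{F_1}_2\norm{F_2}_2$, so it is enough to test
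mixing on pairs $e_v,e_{-v'}$. Their correlation
$C(e_v,e_{-v'};f^{(n)})$ vanishes unless
\begin{equation}\label{hit}
vf^{(n)}=v'\ne0 .
\end{equation}
If \eqref{hit} holds for some $n=n_0$, set $g=f^{(n_0)}$. For any $n$
satisfying \eqref{hit}, the matrix $p=f^{(n)}g^{-1}$ fixes $v\neq 0$,
so both of its eigenvalues are $1$. Then \eqref{growth} gives
$\beta^n\le\lambda^{18}\rho(g)$. Hence \eqref{hit} holds for only
finitely many $n$, and the system is mixing. \qed

\subsection{Decay of correlations}
The quantitative form of Theorem~\ref{thm: mixing} in \cite{PR2} also
follows from \eqref{growth}, now with an explicit rate.

\begin{thm}\label{thm: decay}
Assume \eqref{threshold}. If $F_1$ and $F_2$ are H\"older continuous
with exponent $\gamma>0$, then
$C(F_1,F_2;f^{(n)})=O(\beta^{-\gamma n/2})$.
\end{thm}

We only have to choose $g$ more economically. The way to lower a trace
by a parabolic factor is taken from \cite[\S 5]{PR2}.

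\begin{lem}\label{lem: small}
Given $f\in SL(2,\Z)$ and $0\ne v\in\Z^2$, one can write $f=pg$ in
$SL(2,\Z)$ with $\rho(p)=1$ and $\rho(g)\le\norm{v}\,\norm{vf}$.
\end{lem}

\begin{proof}
We may take $v$ primitive. Put $c=\det(vf,v)$. It suffices to obtain
$\rho(g)\le\max(1,|c|)$. This assertion is invariant under a change of
basis in $SL(2,\Z)$, so we may assume that $v=(0,1)$. Then $c$ is the
lower left entry of $f$. If $c=0$, then $\rho(f)=1$ and we take $p=1$.
Otherwise take $p=R^k$, with $k\in\Z$ chosen so that
$\tr(R^{-k}f)=\tr f-kc$ has absolute value at most $|c|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: decay}]
Let $M=\lambda^{-9}\beta^{n/2}$, and let $P$ be the orthogonal
projection onto the span of the $e_v$ with $\norm v<M$. By
\eqref{growth} and Lemma~\ref{lem: small},
$\norm v\,\norm{vf^{(n)}}\ge M^2$ for all $v\ne0$. Thus \eqref{hit}
has no solution with $\norm v,\norm{v'}<M$, and
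$C(PF_1,PF_2;f^{(n)})=0$. Consequently
$$
|C(F_1,F_2;f^{(n)})|\le
\norm{F_1-PF_1}_2\norm{F_2}_2+\norm{F_1}_2\norm{F_2-PF_2}_2 .
$$
We finish with the usual estimate $\norm{F-PF}_2=O(M^{-\gamma})$ for a
$\gamma$-H\"older function $F$. To see it, compare $F$ with its
translate by $s$ in the $j$-th coordinate. Parseval's identity gives
$$
\sum_v|\widehat F(v)|^2\,(2-2\cos2\pi v_js)=O(s^{2\gamma}).
$$
If $|v_j|\ge M/2$, the average of the bracket over $0\le s\le1/M$ is
at least $2-2/\pi>1$. Every $v$ with $\norm v\ge M$ has such a
coordinate, so
$\sum_{\norm v\ge M}|\widehat F(v)|^2=O(M^{-2\gamma})$.
\end{proof}

\section{The size of the kicks and the Lyapunov exponent}

By \eqref{threshold}, every period $t\ge10$ will do when the kicks are
elliptic or parabolic, whatever $h$ is. More generally, the proof
bears on the question, raised in \cite{PR2}, of how large the kicks
may be. Measure their size by
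$$
\kappa=\limsup_{n\to\infty}
\bigl(\rho(\phi_1)\cdots\rho(\phi_n)\bigr)^{1/n}.
$$

\begin{thm}
If $\kappa<\lambda^{t-9}$, then the system \eqref{kicked} is mixing,
correlations of H\"older functions decay exponentially, and
$|\tr f^{(n)}|$ grows exponentially. There are kicks with
$\kappa=\lambda^t$ for which all three conclusions fail.
\end{thm}

\begin{proof}
Choose $K$ with $\kappa<K<\lambda^{t-9}$. In \S 3 we used only the
bound $\rho(\phi_1)\cdots\rho(\phi_n)\le K^n$, which now holds for all
large $n$. This gives the first two conclusions. For the third, take
$p=1$ in \eqref{growth} and recall that $|\tr g|\ge\rho(g)$ whenever
$\rho(g)>1$. Finally, the kicks $\phi_i=h^{-t}$ have
$\kappa=\lambda^t$ and give $f^{(n)}=1$.
\end{proof}

The trace estimate of \cite[\S 5]{PR2} can also be used to allow kicks
of size exponential in $t$, at a rate depending on the quasi-morphism
constructed there. Counting subwords gives the sharp rate $\lambda^t$.

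\end{document}
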